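\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\ar}{\rightarrow}
\newcommand{\opn}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\gr}{\opn{gr}}
\newcommand{\bwedge}{\bigwedge\nolimits}

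\title[Rigid Dualizing Complexes]
{Rigid Dualizing Complexes and Infinite Dimensional Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the enveloping algebra of an infinite dimensional Lie
algebra $\g$ over a field, and suppose that
$U^{\e} = U \otimes U^{\circ}$ is an Ore domain. We prove that the
Hochschild cohomology $\HH^{q}(U, U^{\e})$ vanishes in every degree,
and that $U$ has infinite weak and injective dimension. No grading or
growth condition is imposed. This gives a converse to Yekutieli's
theorem: among Lie algebras with $U^{\e}$ noetherian, only the finite
dimensional ones admit a rigid dualizing complex. It also shows that
an amenable Lie algebra of finite homological dimension is finite
dimensional.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a field $k$, of any characteristic, and let $\otimes$ mean
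$\otimes_{k}$. For an algebra $A$ put $A^{\e} := A \otimes A^{\circ}$,
with $A^{\circ}$ the opposite algebra. Modules are left modules unless
stated otherwise. A {\em dualizing complex} over a noetherian algebra
$A$ is a bounded complex of bimodules $R$ which, on each side, has
finitely generated cohomology, finite injective dimension, and derived
endomorphism ring $A$. Following Van den Bergh \cite{VdB}, it is
{\em rigid} when
\begin{equation} \label{eq:rigid}
R \cong \RHom_{A^{\e}}(A, R \otimes R)
\end{equation}
in the derived category of bimodules.

Let $\g$ be a Lie algebra and $U := \mathrm{U}(\g)$. When
$\dim \g = n$ is finite, Yekutieli \cite{Ye} identified the rigid
dualizing complex of $U$ as $(U \otimes \bwedge^{n} \g)[n]$. He deduced
that $\HH^{q}(U, U^{\e})$ is nonzero exactly for $q = n$, and obtained
Poincar\'e duality for Hochschild cohomology. Brown and Zhang \cite{BZ}
extended this picture to noetherian Artin--Schelter Gorenstein Hopf
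algebras.

How far the picture reaches depends on two open problems. Brown and
Goodearl asked whether every noetherian Hopf algebra has finite
injective dimension and is Artin--Schelter Gorenstein; see the report
\cite{Br}. Sierra and Walton \cite{SW} conjectured that $U$ is
noetherian only if $\dim \g < \infty$. The conjecture has been checked
for particular families, for instance the perfect
$\mathbb{Z}^{n}$-graded Lie algebras in characteristic $0$ \cite{Ma};
see \cite{ST} for positive characteristic. For an arbitrary Lie algebra
the difficulty is that there may be no grading, no proper ideal and no
useful subalgebra to work with.

Our main result needs none of these. Note that
$U^{\e} \cong \mathrm{U}(\g \times \g)$ is a domain with an
anti-automorphism, so the left and right Ore conditions for it are
equivalent.

\begin{thm} \label{thm:main}
Let $\g$ be an infinite dimensional Lie algebra over $k$, and assume
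$U^{\e}$ is an Ore domain. Then:
\begin{enumerate}
\item $\Tor^{U}_{q}(I, k) = 0$ for every injective right $U$-module $I$
and every $q$.
\item $\Ext^{q}_{U}(k, F) = 0$ for every flat $U$-module $F$ and every
$q$. In particular $\HH^{q}(U, U^{\e}) = 0$ for every $q$.
\item The weak global dimension and the injective dimension of $U$ are
both infinite.
\end{enumerate}
\end{thm}

The hypothesis holds in two important situations. The first is when
$U^{\e}$ is noetherian. In that case $U$ has a rigid dualizing complex
if and only if it has finite injective dimension, if and only if
$\dim \g < \infty$ (Corollary \ref{cor:rigid}). So for these algebras
the Brown--Goodearl question and the Sierra--Walton conjecture are the
same problem.

The second is when $\g$ is amenable in the sense of Bartholdi
\cite{Ba}. In that case the homological dimension of $\g$ equals its
dimension (Corollary \ref{cor:amen}). This settles the Lie algebra
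counterpart of the question whether amenable groups of finite
cohomological dimension are virtually solvable, for which see
\cite{De}.

The closest earlier result known to us is due to F\'elix, Halperin and
Thomas \cite{FHT}: an infinite dimensional, positively graded Lie
(super)algebra of finite type and finite global dimension grows
exponentially. For elementary amenable groups the homological dimension
was computed by Kropholler and Mart\'{\i}nez-P\'erez \cite{KM}.

We stress that neither of the two open problems is settled here. We do
not exclude noetherian enveloping algebras of infinite injective
dimension, and our Ore hypothesis concerns $U^{\e}$ rather than $U$.

The idea of the proof is to manufacture the missing ideals. After
extending scalars to the field $K = \opn{Frac} \Sym(\g)$, on which $\g$
acts by derivations, each $y \in K$ gives a closed $1$-form $dy$. Its
kernel plays the role of the kernel of a character. Inverting the
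nonzero operators along such kernels kills the trivial module, and it
can be done using variables disjoint from any prescribed finite set.
Microlocalization then turns $n$ successive localizations into
vanishing below degree $n$. The use of kernels of characters and of
completions is inspired by Novikov homology for groups, as in
\cite{Fi}.

Section \ref{sec1} contains the proof of Theorem \ref{thm:main}, and
Section \ref{sec2} its applications.

\section{Proof of the Main Theorem}
\label{sec1}

We begin with two lemmas valid for general rings.

Call a module $M$ over a ring $A$ {\em deep} if
$\Tor^{A}_{q}(I, M) = 0$ for all injective right modules $I$ and all
$q$. Choose a free resolution $C \ar M$ and a basis of each $C_{q}$. By
a {\em finite subcomplex} we mean a subcomplex $P \subset C$ spanned by
finitely many basis elements. These form a directed system with union
$C$. We write $\HH^{q}(P, X) := \HH^{q} \Hom_{A}(P, X)$.

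\begin{lem} \label{lem:deep}
The module $M$ is deep if and only if for every finite subcomplex $P$
and every $q$ there is a finite subcomplex $P' \supset P$ such that the
restriction $\HH^{q}(P', A) \ar \HH^{q}(P, A)$ is zero. If $M$ is deep,
then $\Ext^{q}_{A}(M, F) = 0$ for all flat $F$ and all $q$.
\end{lem}

\begin{proof}
For $I$ injective we have
$\HH_{q}(I \otimes_{A} P) = \Hom_{A^{\circ}}(\HH^{q}(P, A), I)$, so
\[ \Tor^{A}_{q}(I, M) =
\varinjlim_{P} \Hom_{A^{\circ}}(\HH^{q}(P, A), I) . \]
Thus the condition implies that $M$ is deep. Conversely, embed
$\HH^{q}(P, A)$ in an injective $I$. If $M$ is deep, this embedding
becomes zero at some $P'$, which is the condition.

For $F$ flat, $\HH^{q}(P, F) = \HH^{q}(P, A) \otimes_{A} F$. So the
inverse system $\{ \HH^{q}(P, F) \}_{P}$ is zero as a pro-object, and
all its derived limits vanish \cite[\S 15]{Mar}. The last assertion
follows from the spectral sequence
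$\varprojlim^{p} \HH^{q}(P, F) \Rightarrow \Ext^{p + q}_{A}(M, F)$.
\end{proof}

Filtrations will be increasing, exhaustive and indexed by $\mathbb{Z}$.
A filtered module $X$ is {\em complete} if
$X = \varprojlim X / F_{-r} X$, and $\sigma(a)$ denotes the symbol of
$a$. The next lemma is algebraic microlocalization, taken from
\cite{vdE} and \cite{AVV}. No noetherian hypothesis is involved.

\begin{lem} \label{lem:micro}
Let $A$ be a positively filtered ring with $\gr A$ a commutative
domain, and let $\Sigma$ be a multiplicative set of nonzero homogeneous
elements of $\gr A$. There is a complete filtered ring $A_{\Sigma}$,
and for each filtered $A$-module $X$ a complete filtered
$A_{\Sigma}$-module $X_{\Sigma}$, with the following properties.
\begin{enumerate}
\item There are a filtered ring homomorphism $A \ar A_{\Sigma}$ and a
filtered $A$-linear map $X \ar X_{\Sigma}$. They induce the
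localization maps $\gr A \ar \Sigma^{-1} \gr A$ and
$\gr X \ar \Sigma^{-1} \gr X$.
\item Every $a \in A$ with $\sigma(a) \in \Sigma$ is invertible in
$A_{\Sigma}$.
\item If $\Sigma \subset \Sigma'$ then
$A \subset A_{\Sigma} \subset A_{\Sigma'}$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall the construction. Let $\tilde{A} = \bigoplus F_{i} A \, h^{i}$
and $\tilde{X}$ be the Rees ring and Rees module. In
$\tilde{A} / (h^{r})$ every inner derivation is nilpotent, so the
homogeneous lifts of elements of $\Sigma$ form a denominator set. Put
\[ F_{i} X_{\Sigma} := \varprojlim_{r}
\bigl( \Sigma^{-1} (\tilde{X} / h^{r} \tilde{X}) \bigr)_{i} , \]
and let $X_{\Sigma}$ be the union of these along multiplication by $h$.
Exactness of localization gives completeness and (1). Part (2) follows
by summing a geometric series. The natural maps in (3) are injective
because they are injective on $\gr$.
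\end{proof}

When $\Sigma$ consists of the powers of $f$ we write $A_{f}$ and
$X_{f}$.

Now let $K$ be a field containing $k$. A {\em Lie algebroid} over $K$
is a $K$-vector space $\fA$ with a $k$-Lie bracket and a $K$-linear Lie
homomorphism $\fA \ar \opn{Der}_{k} K$, called the anchor, such that
$[\xi, c \zeta] = c [\xi, \zeta] + \xi(c) \zeta$. Its enveloping
algebra $\cD(\fA)$ is generated by $K$ and $\fA$. By Rinehart's PBW
theorem \cite[Theorem 3.1]{Ri} we have $\gr \cD(\fA) = \Sym_{K}(\fA)$.
The anchor makes $K = \cD(\fA) / \cD(\fA) \fA$ into a
$\cD(\fA)$-module.

Here is the source of our localizations.

\begin{lem} \label{lem:ore}
Let $\fA$ be an infinite dimensional Lie algebroid over $K$ with
injective anchor, and assume $\cD := \cD(\fA)$ is left Ore. Then every
finite dimensional subspace $W \subset \fA$ has a complement $\fF$ such
that:
\begin{enumerate}
\item $\fF$ is a Lie subalgebroid.
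\item $\cS := \cD(\fF) \setminus \{ 0 \}$ is a left Ore set in $\cD$.
\item $\cS^{-1} K = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The functionals $\xi \mapsto \xi(y)$, for $y \in K$, separate the
points of $W$. So there are $y_{1}, \ldots, y_{m} \in K$ and a basis
$\partial_{1}, \ldots, \partial_{m}$ of $W$ with
$\partial_{i}(y_{l}) = \delta_{il}$. Define
\[ \fF := \{ \xi \in \fA \mid \xi(y_{1}) = \cdots = \xi(y_{m}) = 0 \} . \]
This is a subalgebroid and a complement of $W$. Since the
$\partial_{i}(y_{l})$ are constants, $[\partial_{i}, \fF] \subset \fF$.
Hence $[\partial_{i}, \cD(\fF)] \subset \cD(\fF)$. By the PBW theorem
the ordered monomials $\partial^{\alpha}$ are a basis of $\cD$ over
$\cD(\fF)$ on either side.

The ring $\cD(\fF)$ is left Ore. Indeed, given nonzero
$a, b \in \cD(\fF)$, take $p a = q b \neq 0$ in $\cD$. Writing
$p = \sum \partial^{\alpha} p_{\alpha}$ and
$q = \sum \partial^{\alpha} q_{\alpha}$, we get
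$p_{\alpha} a = q_{\alpha} b$ for all $\alpha$, and one of these is
nonzero.

Let $s \in \cS$ and
$d = \sum_{|\alpha| \leq r} a_{\alpha} \partial^{\alpha}$, with
$a_{\alpha} \in \cD(\fF)$. Choose $s' \in \cS$ and
$b_{\alpha} \in \cD(\fF)$ with $s' a_{\alpha} = b_{\alpha} s$ for all
$|\alpha| = r$. Then
$s' d - \sum_{|\alpha| = r} b_{\alpha} \partial^{\alpha} s$ has degree
less than $r$ in the $\partial_{i}$. By induction on $r$, the set
$\cS d$ meets $\cD s$. This proves (2).

Finally $\fF \neq 0$, and its elements kill the generator $1$ of $K$.
This proves (3).
\end{proof}

The next proposition is the heart of the argument.

\begin{prop} \label{prop:faithful}
Under the assumptions of Lemma \textup{\ref{lem:ore}}, the $\cD$-module
$K$ is deep.
\end{prop}

\begin{proof}
Fix a free resolution $C \ar K$ with bases, a finite subcomplex $P_{0}$
and an integer $n \geq 1$. We shall find $P_{n} \supset P_{0}$ such
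that $\HH^{i}(P_{n}, \cD) \ar \HH^{i}(P_{0}, \cD)$ is zero for all
$i < n$. By Lemma \ref{lem:deep} this suffices.

\medskip \noindent
Step 1. We construct finite subcomplexes
$P_{0} \subset P_{1} \subset \cdots \subset P_{n}$, linearly
independent finite dimensional subspaces
$W_{1}, \ldots, W_{n} \subset \fA$, and nonzero homogeneous elements
$f_{j} \in \Sym_{K}(W_{j})$, such that
\begin{equation} \label{eq:null}
\cD_{f_{j}} \otimes_{\cD} P_{j - 1} \ar
\cD_{f_{j}} \otimes_{\cD} P_{j} \quad \text{is null-homotopic.}
\end{equation}

Suppose this is done below $j$. Apply Lemma \ref{lem:ore} to
$W = W_{1} \oplus \cdots \oplus W_{j - 1}$, obtaining $\fF$ and $\cS$.
Then $\cS^{-1} C$ is a free resolution of $0$, so it has a contracting
homotopy $\eta$. The values of $\eta$ on the basis of $P_{j - 1}$
involve finitely many basis elements of $C$, and we choose
$P_{j} \supset P_{j - 1}$ containing them. The finitely many
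coefficients that occur can be written as $s^{-1} d$, with $d \in \cD$
and a single $s \in \cS$. Put $f_{j} := \sigma(s) \in \Sym_{K}(\fF)$,
and choose a finite dimensional $W_{j} \subset \fF$ with
$f_{j} \in \Sym_{K}(W_{j})$.

Let $\cE$ be the microlocalization of $\cD$ at all nonzero homogeneous
elements. By Lemma \ref{lem:micro} it contains both $\cS^{-1} \cD$ and
$\cD_{f_{j}}$, and the elements $s^{-1} d$ lie in $\cD_{f_{j}}$. So
$\eta$ provides the homotopy in \eqref{eq:null}.

\medskip \noindent
Step 2. Starting from $X_{n} := \cD$ and going down, we construct
complete filtered $\cD$-modules $X_{j}$ and exact sequences
\begin{equation} \label{eq:ses}
0 \ar X_{j} \ar T_{j} \ar X_{j - 1} \ar 0 , \qquad
T_{j} := (X_{j})_{f_{j}} .
\end{equation}
Let $W'$ be a complement of $W_{1} \oplus \cdots \oplus W_{n}$ in
$\fA$, and write $S_{l} := \Sym_{K}(W_{l})$. Along the way we show that
\[ \gr X_{j} \cong \Sym_{K}(W') \otimes_{K}
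\bigotimes_{l \leq j} S_{l} \otimes_{K}
\bigotimes_{l > j} \bigl( S_{l}[f_{l}^{-1}] / S_{l} \bigr) , \]
all tensor products being over $K$.

This is clear for $j = n$. Suppose it holds for some $j \geq 1$. Then
$f_{j}$ acts injectively on $\gr X_{j}$, so $\gr X_{j} \ar \gr T_{j}$
is injective. As $X_{j}$ is separated, $X_{j} \ar T_{j}$ is injective
and strict. As $X_{j}$ and $T_{j}$ are complete, so is the cokernel
$X_{j - 1}$ with its quotient filtration. Moreover
$\gr X_{j - 1} = \gr T_{j} / \gr X_{j}$ has the asserted form.

\medskip \noindent
Step 3. We claim that $\HH^{i}(P_{j}, X_{j}) \ar \HH^{i}(P_{0}, X_{j})$
is zero whenever $i < j$. For $j = 0$ both groups vanish.

Let $j \geq 1$ and $c \in \HH^{i}(P_{j}, X_{j})$. Since $T_{j}$ is a
$\cD_{f_{j}}$-module, \eqref{eq:null} shows that $c$ maps to zero in
$\HH^{i}(P_{j - 1}, T_{j})$. By \eqref{eq:ses}, the restriction of $c$
to $P_{j - 1}$ is the image of some
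$c' \in \HH^{i - 1}(P_{j - 1}, X_{j - 1})$ under the connecting map. By
induction $c'$ restricts to zero on $P_{0}$, and hence so does $c$.

The case $j = n$ of the claim is what we wanted.
\end{proof}

The algebroid we need may have a nonzero anchor kernel. We deal with it
by a Koszul computation modelled on \cite[Lemmas 1.3 and 1.4]{Ye}.

\begin{prop} \label{prop:abelian}
Let $\fA$ be an infinite dimensional Lie algebroid over $K$. Assume
that $\cD := \cD(\fA)$ is left Ore, and that the kernel $\fs$ of the
anchor is abelian. Then the $\cD$-module $K$ is deep.
\end{prop}

\begin{proof}
The subring generated by $K$ and $\fs$ is the polynomial ring
$\Sym_{K}(\fs)$, and $\cD$ is free over it on both sides. Since $\fs$
is an ideal of $\fA$, the set $J := \fs \cD = \cD \fs$ is a two-sided
ideal. Put $\bar{\cD} := \cD / J = \cD(\fA / \fs)$. The Koszul complex
$\cD \otimes_{K} \bwedge^{\bullet}_{K} \fs$ is a free resolution of the
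left $\cD$-module $\bar{\cD}$.

Let $I$ be an injective right $\cD$-module. There is a change of rings
spectral sequence
\begin{equation} \label{eq:ss}
\Tor^{\bar{\cD}}_{p} \bigl( \Tor^{\cD}_{q}(I, \bar{\cD}), K \bigr)
\Rightarrow \Tor^{\cD}_{p + q}(I, K) ,
\end{equation}
and $\Tor^{\cD}_{q}(I, \bar{\cD})$ is the Koszul homology
$\HH_{q}(\fs, I)$. For a finite dimensional subspace
$\fs_{0} \subset \fs$ the module $I$ is injective over
$\Sym_{K}(\fs_{0})$. By self-duality of the Koszul complex,
$\HH_{q}(\fs_{0}, I) = 0$ for $q \neq \dim \fs_{0}$. If $\fs$ is
infinite dimensional, a direct limit gives $\HH_{q}(\fs, I) = 0$ for
all $q$, and we are done.

Suppose $m := \dim \fs$ is finite, and let $\omega$ be a basis of
$\bwedge^{m}_{K} \fs$. The only nonzero Koszul homology is
$I^{\fs} \otimes \omega$, where
$I^{\fs} = \Hom_{\cD^{\circ}}(\bar{\cD}, I)$ is an injective right
$\bar{\cD}$-module. Right multiplication by $\xi \in \fA$ on
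$\bar{\cD}$ lifts to the Koszul resolution as
\[ d \otimes z \mapsto d \xi \otimes z - d \otimes [\xi, z] . \]
Define $t(\xi) \in K$ by $[\xi, \omega] = t(\xi) \omega$. Then $t$ is a
$K$-linear $1$-cocycle vanishing on $\fs$, so $\xi \mapsto \xi - t(\xi)$
defines an automorphism of $\bar{\cD}$. The module
$\Tor^{\cD}_{m}(I, \bar{\cD})$ is the twist of $I^{\fs}$ by this
automorphism, and is therefore injective.

In view of \eqref{eq:ss} and Proposition \ref{prop:faithful}, applied
to $\fA / \fs$, it remains to check that $\bar{\cD}$ is left Ore. Take
$a, b \in \cD \setminus J$ and $p a = q b \neq 0$ in $\cD$. By the PBW
theorem $\bigcap J^{r} = 0$, and
$J^{r} / J^{r + 1} \cong \Sym^{r}_{K}(\fs) \otimes_{K} \bar{\cD}$ is a
free right $\bar{\cD}$-module. Let $r$ be maximal with
$p, q \in J^{r}$. Taking coordinates in $J^{r} / J^{r + 1}$ gives a
nontrivial relation $p' \bar{a} = q' \bar{b}$ in the domain
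$\bar{\cD}$.
\end{proof}

We return to the Lie algebra $\g$. Let $K$ be the fraction field of
$\Sym(\g)$, with $\g$ acting by the derivations that extend the adjoint
action. Then $\fA := K \otimes \g$ is a Lie algebroid over $K$, and
$\cD(\fA)$ is the smash product $K \# U$. The second part of the next
lemma is the theorem of Duflo and Vergne \cite{DV} on generic
stabilizers, whose proof does not need finite dimension.

\begin{lem} \label{lem:degen}
\begin{enumerate}
\item If $U^{\e}$ is Ore then $K \# U$ is left Ore.
\item The kernel $\fs$ of the anchor of $K \otimes \g$ is abelian.
\end{enumerate}
\end{lem}

\begin{proof}
1. The Lie algebra $\g \times \g$ is the semidirect product of the
ideal $\g \times 0$ and the diagonal. Hence $U^{\e} \cong U \# U$,
where the second factor acts on the first by the adjoint action. Filter
this ring by the PBW degree in the first factor. The associated graded
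ring is the domain $B := \Sym(\g) \# U$.

Two nonzero homogeneous elements of $B$ lift to $U^{\e}$, where they
have a nonzero common left multiple. Taking symbols, they have one in
$B$. So the nonzero homogeneous elements form a left Ore set in $B$.
The localization is a $\mathbb{Z}$-graded division ring, that is, a
division ring or a skew Laurent ring over one. It is thus a noetherian
domain, and it follows that $B$ is left Ore. Every element of $K \# U$
has the form $c^{-1} b$ with $c \in \Sym(\g)$ and $b \in B$, so
$K \# U$ is left Ore too.

\medskip \noindent
2. Let $\{ x_{i} \}$ be a basis of $\g$. Take
$\xi = \sum a_{i} \otimes x_{i}$ and $\zeta = \sum b_{j} \otimes x_{j}$
in $\fs$. Regarding $\g$ as a subspace of $K$, this means
\[ \sum\nolimits_{i} a_{i} [x_{i}, x_{j}] = 0 \ \text{ for all } j ,
\qquad
\sum\nolimits_{j} b_{j} [x_{i}, x_{j}] = 0 \ \text{ for all } i . \]
Since $\xi$ and $\zeta$ act trivially on $K$, we have
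$[\xi, \zeta] = \sum a_{i} b_{j} \otimes [x_{i}, x_{j}]$. A functional
$\mu : \g \ar k$ extends to a derivation $\partial_{\mu}$ of $K$. Apply
$\partial_{\mu}$ to the first identity, multiply by $b_{j}$ and sum
over $j$. The terms containing $\partial_{\mu}(a_{i})$ vanish by the
second identity. What remains is
$\sum a_{i} b_{j} \, \mu([x_{i}, x_{j}]) = 0$. As $\mu$ is arbitrary,
$[\xi, \zeta] = 0$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
1. Let $\cD := K \# U$. By Lemma \ref{lem:degen} and Proposition
\ref{prop:abelian}, the $\cD$-module $K = \cD \otimes_{U} k$ is deep.
The ring $\cD$ is free over $U$ on both sides, with a basis containing
$1$. So an injective right $U$-module $I$ embeds in
$I \otimes_{U} \cD$, and hence in an injective right $\cD$-module $I'$.
Being injective, $I$ is a direct summand of $I'$ over $U$. Now
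\[ \Tor^{U}_{q}(I', k) \cong \Tor^{\cD}_{q}(I', K) = 0 . \]

\medskip \noindent
2. The first assertion follows from part 1 and Lemma \ref{lem:deep}.
For a bimodule $M$ one has
$\HH^{q}(U, M) \cong \Ext^{q}_{U}(k, M^{\mathrm{ad}})$, where
$M^{\mathrm{ad}}$ carries the adjoint action
\cite[Section XIII.5]{CE}. If $N$ is any left module, then the bimodule
$N \otimes U$, with left action on $N$ and right action on $U$, is free
for the adjoint action. Therefore
\begin{equation} \label{eq:hoch}
\HH^{q}(U, N \otimes U) = 0 \quad \text{for all } N \text{ and } q .
\end{equation}
Now take $N = U$.

\medskip \noindent
3. Let $Y_{0} := U, Y_{1}, Y_{2}, \ldots$ be the cosyzygies in an
injective resolution of the right module $U$. By part 1,
\[ \Tor^{U}_{q}(Y_{q}, k) \cong \Tor^{U}_{0}(U, k) = k \]
for every $q$. So $k$ has infinite flat dimension. Also no $Y_{q}$ is
injective, again by part 1. The antipode exchanges left and right
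modules, so the injective dimension is infinite on both sides.
\end{proof}

\begin{que}
Let $H$ be a connected Hopf algebra in characteristic $0$, not
necessarily cocommutative, with $H^{\e}$ noetherian and $H$ of finite
injective dimension. Must $H$ have finite Gelfand--Kirillov dimension?
\end{que}

\section{Consequences and Further Remarks}
\label{sec2}

First we give the converse to Yekutieli's theorem.

\begin{cor} \label{cor:rigid}
Assume $U^{\e}$ is noetherian, or more generally that $U$ is noetherian
and $U^{\e}$ is Ore. The following conditions are equivalent.
\begin{enumerate}
\item $\dim \g < \infty$.
\item $U$ has a rigid dualizing complex.
\item $U$ has finite injective dimension.
\item $U$ has finite global dimension.
\item $\Ext^{q}_{U}(k, U) \neq 0$ for some $q$.
\end{enumerate}
When they hold, the rigid dualizing complex is
$(U \otimes \bwedge^{n} \g)[n]$ with $n = \dim \g$.
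\end{cor}

\begin{proof}
Condition (1) implies the others, and the formula, by
\cite[Theorem 0.2 and Corollary 2.2]{Ye} and
\cite[Theorem XIII.8.2]{CE}. Each of (3), (4) and (5) implies (1) by
Theorem \ref{thm:main}.

Suppose $R$ is a rigid dualizing complex and $\dim \g = \infty$. In
\eqref{eq:rigid} the functor $\RHom_{U^{\e}}(U, -)$ uses the left
action on the first factor of $R \otimes R$ and the right action on the
second. The left action on the result comes from the second factor.
Apply $\RHom_{U}(R, -)$ with respect to this action. As a complex of
left modules $R$ has a resolution by finitely generated free modules,
and $R$ is bounded. Hence
\[ \RHom_{U}(R, R \otimes R) \cong R \otimes \RHom_{U}(R, R)
\cong R \otimes U . \]
Interchanging the two $\RHom$ functors we obtain
\[ U \cong \RHom_{U}(R, R) \cong \RHom_{U^{\e}}(U, R \otimes U) . \]
But $R \otimes U$ is a bounded complex of bimodules of the form
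$N \otimes U$. So the right side is zero by \eqref{eq:hoch}, a
contradiction.
\end{proof}

A Lie algebra $\g$ is {\em amenable} if for every finite dimensional
subspace $V \subset U$ and every $\epsilon > 0$ there is a nonzero
finite dimensional subspace $F \subset U$ with
$\dim (F + V F) \leq (1 + \epsilon) \dim F$; see
\cite[Proposition 4.1]{Ba}. Its {\em homological dimension}
$\opn{hd} \g$ is the flat dimension of the $U$-module $k$.

\begin{cor} \label{cor:amen}
If $\g$ is amenable then $\opn{hd} \g = \dim \g$ in
$\mathbb{N} \cup \{ \infty \}$. Moreover there are bimodule
isomorphisms
\[ \HH^{q}(U, U^{\e}) \cong
\begin{cases}
U \otimes \bwedge^{q} \g^{*} & \text{if } q = \dim \g , \\
0 & \text{otherwise.}
\end{cases} \]
\end{cor}

\begin{proof}
In finite dimension this is \cite[Theorem XIII.8.2]{CE} and
\cite[Corollary 2.3]{Ye}. So by Theorem \ref{thm:main} it suffices to
show that $U \otimes U$ is Ore. We use Tamari's counting argument.
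Given nonzero $a, b \in U \otimes U$, choose a finite dimensional $V$
with $a, b \in V \otimes V$, and then $F$ as above with
$(1 + \epsilon)^{2} < 2$. The subspaces $a (F \otimes F)$ and
$b (F \otimes F)$ each have dimension $(\dim F)^{2}$. They lie in
$(F + V F) \otimes (F + V F)$, whose dimension is less than
$2 (\dim F)^{2}$. So they have a nonzero intersection.
\end{proof}

Without any hypothesis on $\g$, the theorem becomes an alternative.

\begin{cor}
Let $\g$ be any Lie algebra such that $\opn{hd} \g < \infty$, or such
that $\HH^{q}(U, U^{\e}) \neq 0$ for some $q$. Then either $\g$ is
finite dimensional, or $U \otimes U$ contains a free algebra on two
generators.
\end{cor}

\begin{proof}
If $\dim \g = \infty$ then $U \otimes U$ is not Ore, by Theorem
\ref{thm:main}. A domain that is not Ore contains a free algebra on two
generators \cite{Ja}.
\end{proof}

The result also restricts Hopf algebras other than enveloping algebras.

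\begin{cor}
Assume $\opn{char} k = 0$. Let $H$ be a pointed Hopf algebra of finite
injective dimension, with $H^{\e}$ noetherian. Then the Lie algebra
$\g$ of primitive elements of $H$ is finite dimensional.
\end{cor}

\begin{proof}
The subalgebra generated by $\g$ is $U$, and $H$ is free over $U$ on
both sides \cite{Ra}. So $H^{\e}$ is free over $U^{\e}$ on both sides,
and $U^{\e}$ is noetherian. Injective $H$-modules restrict to injective
$U$-modules, and $U$ is a direct summand of the free $U$-module $H$.
Hence $U$ has finite injective dimension, and Corollary \ref{cor:rigid}
applies.
\end{proof}

Some condition like ours is necessary, as the simplest example shows.

\begin{exa}
Let $\g$ be the free Lie algebra on $x, y$. It is infinite dimensional,
yet $U = k \langle x, y \rangle$ has global dimension $1$, and
$\Ext^{1}_{U}(k, U) = U^{2} / (x, y) U \neq 0$. Here $U^{\e}$ is not
Ore.
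\end{exa}

\begin{rem}
Theorem 2.6 of \cite{Ye} computes the rigid dualizing complex of the
ring of differential operators on a smooth affine variety. Proposition
\ref{prop:faithful} is its counterpart in infinite rank. If the
differential operators along a foliation
$\fA \subset \opn{Der}_{k} K$ of infinite rank form a left Ore domain
$\cD$, then $\Ext^{q}_{\cD}(K, \cD) = 0$ for every $q$. The Ore
property of $U^{\e}$ was used only once, in Lemma \ref{lem:degen}. So
Theorem \ref{thm:main} holds under the hypothesis that
$\Sym(\g) \# U$ is Ore.
\end{rem}

\end{document}
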